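\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{lemma*}{Lemma}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\eps{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Hall's conjecture for symmetric regions]{Hall's Conjecture on Random Triangles \\ for Centrally Symmetric Planar Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall conjectured in 1982 that, among convex regions, the disk gives three uniform random points the best chance of forming an acute triangle. Khan proved this for regions close to the disk. We prove it for every centrally symmetric convex region of the plane, and show that the disk is the only maximizer in this class. The proof rests on an exact formula for the probability in terms of the moment of inertia, the additive energy, and a remainder which vanishes for the disk.

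For planar convex regions without symmetry we do not reach the conjectured bound $0.2802\ldots$, but the same formula gives the bound $0.325$. Finally, we disprove the Strong Hall's Conjecture: nearly equilateral triangles are more likely in a square than in a disk.
\end{abstract}

\maketitle

\section{Which convex region makes acute triangles most likely?}

Choose three points independently and uniformly from a bounded convex region $S$ of positive area, and let $p(S)$ be the probability that they span an acute triangle. Exact values of $p$ are known for only a few regions. The table in \cite{Be} collects the following.
\begin{enumerate}
\item For the disk $D$, Woolhouse found $p(D)=\frac{4}{\pi^2}-\frac18=0.2802\ldots$.
\item For the square, Langford \cite{La} found $p=\frac{53}{150}-\frac{\pi}{40}=0.2747\ldots$.
\item For the equilateral triangle, $p=0.2518\ldots$.
\end{enumerate}
The first two values differ by only two percent, so a general comparison with the disk has to be quite accurate.

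\subsection{Hall's conjecture}

Hall \cite{Ha} computed the probability for the $n$-ball and conjectured that no convex body in $\R^n$ does better. Khan \cite{Kh} showed that the disk is a local maximum in the Hausdorff topology, and that the ball in $\R^3$ is a weak local maximum. He also excluded planar regions with isoperimetric ratio above $7688/15$. This reduces the planar problem to a finite computation, but one that is far too large to carry out.

We know of no sharp result covering the regions between these two extremes. The available universal bounds ignore convexity: $p\le 2/3$ holds for every planar distribution \cite{DR}, and bounds for tetrahedron-free hypergraphs \cite{Ra} lower this to about $0.56$.

Khan also proposed a stronger statement. Let $F_S(\phi)$ be the probability that all three angles are at most $\phi$, so that $p(S)=F_S(\pi/2)$. In the plane, the \emph{Strong Hall's Conjecture} \cite{Kh} asserts that $F_S(\phi)\le F_D(\phi)$ for all convex $S$ and all $\phi$.

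\subsection{Our results}

All regions in this paper are compact convex subsets of $\R^2$ with non-empty interior. We write $|S|$ for the area and $X,Y,Z$ for independent uniform points of $S$. Let $\Sigma$ be the covariance matrix of $X$, and put
\[
\eps(S)=\frac{4\pi\sqrt{\det\Sigma}}{|S|}-1,\qquad e(S)=\P(X+Y-Z\in S).
\]
Both are affine invariants. The first is non-negative and vanishes exactly for ellipses. The second is the normalized additive energy of $S$.

Our main result settles Hall's conjecture for centrally symmetric planar regions.

\begin{theorem}\label{thm:main}
If $S\subset\R^2$ is convex and centrally symmetric, then
\[
p(S)\le \frac{4}{\pi^2}-\frac18-\frac{\eps(S)}{1100}.
\]
Moreover, $p(S)=p(D)$ only when $S$ is a disk.
\end{theorem}

Without symmetry we fall short of the conjecture, and prove the following instead.

\begin{theorem}\label{thm:all}
Every convex region $S\subset\R^2$ satisfies $p(S)\le\frac58-\frac34e(S)\le\frac{13}{40}$.
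\end{theorem}

The last result shows that Theorem \ref{thm:main} really depends on the size of the angle.

\begin{theorem}\label{thm:strong}
The Strong Hall's Conjecture is false, even for centrally symmetric regions. If $Q$ is a square, then
\[
\lim_{\phi\downarrow\pi/3}\frac{F_Q(\phi)}{F_D(\phi)}
=\frac{\frac{89}{10}-\frac{76\sqrt3}{15}}{\frac1\pi-\frac{9\sqrt3}{8\pi^2}}=1.028\ldots.
\]
\end{theorem}

\subsection{A discussion of the proofs}

By Theorem \ref{thm:strong}, no symmetrization argument that is blind to the value of the angle can prove Theorem \ref{thm:main}. We use a property of right angles. The angle at $Z$ is obtuse exactly when $Z$ lies in the disk with diameter $XY$, and this disk is preserved by the reflection $Z\mapsto W=X+Y-Z$. We may therefore count $Z$ and $W$ together, and use
\begin{equation}\label{eq:ie}
1_S(Z)+1_S(W)=1+1_S(Z)1_S(W)-1_{S^c}(Z)1_{S^c}(W).
\end{equation}
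After integration, the first term gives the moment of inertia and the second gives $e(S)$. We call the third the \emph{crossing term}. It vanishes for a disk centered at the origin, because $|Z|^2+|W|^2<|X|^2+|Y|^2$.

The first two terms compete. As $S$ moves away from the disk, the inertia increases and the energy decreases. We show that the loss of energy is at most $8/\pi^2\approx0.81$ times the gain of inertia. It remains to show that the crossing term does not consume the rest.

In Section \ref{sec:all} we prove a version of \eqref{eq:ie} for each direction separately and deduce Theorem \ref{thm:all}. In Section \ref{sec:sym} we bound the crossing term and prove Theorem \ref{thm:main}. Section \ref{sec:strong} contains the proof of Theorem \ref{thm:strong}, and Section \ref{sec:rest} describes what is left open. The proofs of three lemmas are postponed to the appendix. No step requires a computer.

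\subsection{Earlier work used in the proofs}

Apart from classical facts, we rely on one published theorem: among centrally symmetric planar convex regions of area one, parallelograms maximize $\det\Sigma$ \cite{CCG,BB}. In our notation,
\begin{equation}\label{eq:BB}
0\le\eps(S)\le\frac\pi3-1<0.0472\qquad\text{if $S$ is centrally symmetric.}
\end{equation}
(The lower bound is reproved in the appendix.)

Several of the tools are borrowed. The motion of parallel chords in Lemma \ref{lem:steiner} is continuous Steiner symmetrization. The bound $e\ge2/5$ uses a standard one-dimensional comparison of the kind found in \cite{GZ}. The last step of Lemma \ref{lem:hex} is the symmetric form of Sylvester's problem studied by Meckes \cite{Me}. Fourier expansion of the boundary was applied to Hall's problem in \cite{Kh}. The shape densities in Section \ref{sec:strong} are due to Kendall \cite{Ke} and to Kendall and Le \cite{KL}; we compute the two values that we need directly.

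\section{Every convex region has probability at most $13/40$}\label{sec:all}

\subsection{Some definitions}

Translate and dilate $S$ so that its centroid is the origin and $|S|=1$. Let $q(S)$ be the probability that the angle at $Z$ is obtuse. A triangle has at most one obtuse angle, so
\[
p(S)=1-3q(S).
\]

Given $\theta\in[0,2\pi)$, take orthonormal coordinates $(x,y)$ whose first axis $e_1$ points in the direction $\theta$. The following objects depend on $\theta$, and $\av{\cdot}$ denotes the average over $\theta$.
\begin{enumerate}
\item The second moments are $\Sigma_{11}=\int_Sx^2$, $\Sigma_{12}=\int_Sxy$ and $\Sigma_{22}=\int_Sy^2$.
\item The vertical chord $J_x=\{y:(x,y)\in S\}$ has length $h(x)$ and midpoint $m(x)$.
\item The horizontal chord at height $y$ has length $\ell(y)$ and midpoint $c(y)$.
\item For $t\ge0$, $g(t)=|S\cap(S-te_1)|=\int(\ell(y)-t)_+\,dy$.
\end{enumerate}
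Empty chords have length zero, and integrals in $t$ are over $(0,\infty)$. We set
\begin{equation}\label{eq:V}
V=\int\ell c^2\,dy=\Sigma_{11}-\frac1{12}\int\ell^3\,dy .
\end{equation}
The function $u\mapsto|S\cap(S-u)|$ is the density of $Y-X$, and its square integrates to $e(S)$. Polar coordinates give
\begin{equation}\label{eq:g}
\int tg\,dt=\frac16\int\ell^3\,dy,\qquad
\av{\int tg\,dt}=\frac1{2\pi},\qquad
\av{\int tg^2\,dt}=\frac{e(S)}{2\pi}.
\end{equation}
Finally, the crossing term and the remainder in direction $\theta$ are
\[
C(t)=\iint_{x<x'}|J_x\setminus J_{x+t}|\,|J_{x'+t}\setminus J_{x'}|\,dx\,dx',
\qquad R=\frac V2-\int t\,C(t)\,dt .
\]

\subsection{An exact formula}

\begin{lemma}\label{lem:id}
Every convex region satisfies
\[
q(S)=\frac18+\frac{e(S)}4+\pi\av{R}.
\]
\end{lemma}

\begin{proof}
Let $N(t)$ be the measure of the set of pairs $(A,B)\in S\times S$ such that $A+te_1\in S$ and the first coordinate of $B$ lies outside $[A_1,A_1+t]$. Up to a null set, this says that the triangle $A,\,A+te_1,\,B$ is obtuse at one of its first two vertices. Hence
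\begin{equation}\label{eq:qN}
2q(S)=2\pi\av{\int tN(t)\,dt}.
\end{equation}
Put $k(x)=|J_x\cap J_{x+t}|$, so that $\int k=g(t)$. Separating the cases $B_1<A_1$ and $B_1>A_1+t$, we find
\[
N(t)=\iint_{x<x'}\bigl(h(x)k(x')+k(x)h(x'+t)\bigr)\,dx\,dx'.
\]
The integrand of $C(t)$ equals $(h(x)-k(x))(h(x'+t)-k(x'))$. Expanding it gives
\[
N(t)=\P(Y_1-X_1>t)+\tfrac12g(t)^2-C(t).
\]
Now $\int t\,\P(Y_1-X_1>t)\,dt=\frac14\E(Y_1-X_1)^2=\frac12\Sigma_{11}$. By \eqref{eq:V},
\begin{equation}\label{eq:N}
\int tN\,dt=\frac1{24}\int\ell^3\,dy+\frac12\int tg^2\,dt+R .
\end{equation}
Average over $\theta$ and use \eqref{eq:g} and \eqref{eq:qN}.
\end{proof}

Fix $\theta$. For $0\le\lambda\le1$, let $S_\lambda$ be obtained by sliding each horizontal chord of $S$ so that its midpoint is $\lambda c(y)$. Then $S_1=S$, and $S_0$ is the Steiner symmetral of $S$. Each $S_\lambda$ is convex, has area one and centroid $0$, and has the same $\ell$, $g$ and $\Sigma_{22}$ as $S$. It is centrally symmetric if $S$ is.

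\begin{lemma}\label{lem:steiner}
In the direction $\theta$, the quantity $R(S_\lambda)$ is nondecreasing in $\lambda$, and $R(S_0)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, it suffices for the first claim to show that $N(t)$ is nondecreasing in $\lambda$. Fix the heights $y$ of $A$ and $y'$ of $B$. Then $A_1+t/2$ and $B_1$ range over intervals of fixed lengths centered at $\lambda c(y)$ and $\lambda c(y')$. Their difference has a fixed symmetric unimodal density, translated by $\lambda(c(y')-c(y))$. Its mass outside $[-t/2,t/2]$ is therefore nondecreasing in $\lambda$.

For $S_0$ we have $V=0$, and $J_x\supset J_{x'}$ whenever $|x|\le|x'|$. The integrand of $C(t)$ can be non-zero only if $x>-t/2>x'$, so $C(t)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}

The two lemmas give $q\ge\frac18+\frac e4$, which is the first inequality of the theorem. The second is equivalent to $e\ge\frac25$.

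Fix $\theta$. By the Brunn--Minkowski inequality, $\sqrt g$ is concave on its support, and $g(0)=1$. Choose $L$ so that $g_0(t)=(1-t/L)_+^2$ satisfies $\int tg_0\,dt=\int tg\,dt$. By concavity there is a $t_0$ such that $g\ge g_0$ on $[0,t_0)$ and $g\le g_0$ on $(t_0,\infty)$. As $g+g_0$ is nonincreasing,
\[
\int t(g^2-g_0^2)\,dt=\int t\,(g-g_0)\bigl(g+g_0-g(t_0)-g_0(t_0)\bigr)\,dt\ge0 .
\]
Since $\int tg_0^2\,dt=\frac25\int tg_0\,dt$, we obtain $\int tg^2\,dt\ge\frac25\int tg\,dt$. Averaging and using \eqref{eq:g} gives $e\ge\frac25$. \qed

\section{The disk is the global maximum among symmetric regions}\label{sec:sym}

In this section we prove Theorem \ref{thm:main}. We bound the two variable terms of Lemma \ref{lem:id} separately, both in terms of $\eps=\eps(S)$.

\subsection{The set-up}

From now on $S=-S$ and $|S|=1$. In each direction $\theta$, the projection of $S$ on the $x$-axis is an interval $[-w,w]$. On this interval $h$ is even, $m$ is odd, and the functions
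\[
T=\frac h2+m,\qquad B=\frac h2-m
\]
are concave, with $J_x=[-B(x),T(x)]$. We measure the displacement of the vertical chords by
\[
\Omega=\sup_{0\le a\le b\le w}\left|\int_a^bm(x)\,dx\right|.
\]

\subsection{The crossing term}

\begin{lemma}\label{lem:cross}
In every direction, $2R\ge V(1-4\Omega)$.
\end{lemma}

\begin{proof}
Fix $t>0$. For $\xi\ge0$ put
\[
\omega(\xi)=|J_{\xi+t/2}\setminus J_{\xi-t/2}|,\qquad
d(\xi)=h(\xi-t/2)-h(\xi+t/2),\qquad U(t)=\int_0^\infty\omega\,d\xi.
\]
We will show that
\begin{equation}\label{eq:two}
C(t)\le2\,\Omega\,U(t)\qquad\text{and}\qquad\int t\,U(t)\,dt=V .
\end{equation}
These two statements imply the lemma.

\emph{Step 1: the integral of $U$.} By central symmetry, $|J_{\xi-t/2}\cap J_{\xi+t/2}|$ is an even function of $\xi$. For $\xi\ge0$ it equals $h(\xi+t/2)-\omega(\xi)$. Integrating gives
\[
g(t)=\P(|X_1|>t/2)-2U(t).
\]
Multiply by $t$ and integrate. By \eqref{eq:g} we get $2\int tU\,dt=2\Sigma_{11}-\frac16\int\ell^3\,dy$, which is $2V$.

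\emph{Step 2: a formula for $C(t)$.} For $\xi\in\R$ let $\alpha(\xi)=|J_{\xi-t/2}\setminus J_{\xi+t/2}|$. By symmetry $|J_{\xi+t/2}\setminus J_{\xi-t/2}|=\alpha(-\xi)$, so
\[
C(t)=\iint_{\xi+\xi'<0}\alpha(\xi)\alpha(\xi')\,d\xi\,d\xi' .
\]
For $\xi\ge0$ we have $\alpha(-\xi)=\omega(\xi)$ and $\alpha(\xi)=\omega(\xi)+d(\xi)$. In the domain of integration, the variable with the larger absolute value is negative. Writing $\Delta(\xi)=\int_0^\xi d$, we obtain
\begin{equation}\label{eq:C}
C(t)=2\int_0^\infty\omega(\xi)\left(\int_0^\xi(2\omega+d)\right)d\xi
=2U^2+2\int_0^\infty\omega\,\Delta\,d\xi .
\end{equation}

\emph{Step 3: monotonicity.} If $U=0$ then $C(t)=0$, so assume $U>0$. In particular $t<2w$. Reflecting $S$ in the $x$-axis if necessary, we may assume that $m(t/2)\ge0$. For $0\le\xi\le w-t/2$ put
\[
\tau(\xi)=T(\xi+t/2)-T(\xi-t/2),\qquad \beta(\xi)=B(\xi+t/2)-B(\xi-t/2).
\]
Both functions are nonincreasing, by concavity. Since $\beta(0)=-2m(t/2)\le0$, we have $\beta\le0$ throughout. Thus the lower end of $J_{\xi+t/2}$ is never below the lower end of $J_{\xi-t/2}$, and
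\[
\omega(\xi)=\min\bigl(h(\xi+t/2),\,\tau(\xi)_+\bigr).
\]
For $\xi>w-t/2$ we have $\omega=0$. Hence $\omega$ is nonincreasing on $[0,\infty)$. Let $\xi_0=\sup\{\xi:\omega(\xi)>0\}$. On $[0,\xi_0)$, the function $d=-\tau-\beta$ is nondecreasing, and
\begin{equation}\label{eq:mid}
2\omega+d\le\tau-\beta=2\bigl(m(t/2+\xi)+m(t/2-\xi)\bigr).
\end{equation}

\emph{Step 4: the estimate.} The function $\Delta$ is convex on $[0,\xi_0]$ and $\Delta(0)=0$, so $\Delta(\xi)\le\xi\Delta(\xi_0)/\xi_0$. Since $\omega$ is nonincreasing, Chebyshev's integral inequality gives $\int\omega\Delta\le\frac12U\Delta(\xi_0)$. By \eqref{eq:C} and \eqref{eq:mid},
\[
C(t)\le U\bigl(2U+\Delta(\xi_0)\bigr)=U\int_0^{\xi_0}(2\omega+d)\le2U\int_{t/2-\xi_0}^{t/2+\xi_0}m(x)\,dx .
\]
As $m$ is odd, the lower limit may be replaced by its absolute value. The last integral is then at most $\Omega$, which proves \eqref{eq:two}.
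\end{proof}

Convexity limits how far the midpoints of parallel chords can stray from a straight line. The next lemma makes this quantitative. Its proof is in the appendix.

\begin{lemma}\label{lem:omega}
In every direction,
\[
3\Sigma_{11}\le w^2\le6\Sigma_{11}\qquad\text{and}\qquad\Omega\le\frac1{24}+3|\Sigma_{12}| .
\]
\end{lemma}

\subsection{The remainder}

Lemma \ref{lem:omega} gives little when $S$ is elongated. In that case we first apply Lemma \ref{lem:steiner}.

\begin{lemma}\label{lem:R}
We have
\[
\pi\av R\ge\frac\eps8\left(\frac56-\frac34\eps\right).
\]
If $\eps=0$ and $\Sigma$ is not a multiple of the identity, then $\av R>0$.
\end{lemma}

\begin{proof}
Let $\Lambda=\sqrt{\det\Sigma}=(1+\eps)/4\pi$. By \eqref{eq:BB}, $\frac1{4\pi}\le\Lambda\le\frac1{12}$, and the same bounds hold for every $S_\lambda$. Fix a direction and define
\[
\Lambda_0^2=\frac{\Sigma_{22}}{12}\int\ell^3\,dy,\qquad
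v=1-\frac{\Lambda_0^2}{\Lambda^2},\qquad s=\frac{|\Sigma_{12}|}{\Lambda}.
\]
Since $\Sigma_{11}\Sigma_{22}=\Lambda^2(1+s^2)$, equation \eqref{eq:V} becomes
\begin{equation}\label{eq:vs}
V\,\Sigma_{22}=\Lambda^2(v+s^2).
\end{equation}
The Cauchy--Schwarz inequality gives $\Sigma_{12}^2=(\int\ell cy\,dy)^2\le V\Sigma_{22}$, so $v\ge0$. Also $\Lambda_0^2$ is the determinant of the covariance matrix of $S_0$, so $\Lambda_0\ge1/4\pi$. Therefore
\begin{equation}\label{eq:vbound}
0\le v\le1-(1+\eps)^{-2},\qquad\text{and hence}\qquad v\le2\eps,\quad v\le1-\frac9{\pi^2}<\frac1{11}.
\end{equation}
Because $\Lambda\le\frac1{12}$, Lemma \ref{lem:omega} gives $4\Omega\le\frac16+s$. Lemma \ref{lem:cross} and \eqref{eq:vs} now yield
\begin{equation}\label{eq:Rs}
2R\ge\frac{\Lambda^2}{\Sigma_{22}}\,(v+s^2)\left(\frac56-s\right).
\end{equation}

We claim that, whatever the value of $s$,
\begin{equation}\label{eq:Rv}
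2R\ge\frac{\Lambda^2}{\Sigma_{22}}\,v\left(\frac56-\frac38v\right).
\end{equation}
For $s\le\frac23$ this follows from \eqref{eq:Rs} once we know that $s^2(\frac56-s)-vs+\frac38v^2\ge0$. There are three cases.
\begin{enumerate}
\item If $s\le\frac16$, this expression is at least $\frac23s^2-vs+\frac38v^2=\frac23(s-\frac34v)^2$.
\item If $\frac16\le s\le\frac23$, it is positive because $s(\frac56-s)\ge\frac19>v$.
\item Suppose $s>\frac23$. The value of $s$ for $S_\lambda$ is continuous in $\lambda$ and vanishes at $\lambda=0$, so it equals $\frac12$ for some $\lambda$. This region has the same $\Sigma_{22}$ and $\Lambda_0$ as $S$, and its value of $\Lambda$ is at least $\Lambda_0$. Apply Lemma \ref{lem:steiner}, and then \eqref{eq:Rs} to $S_\lambda$:
\[
2R(S)\ge2R(S_\lambda)\ge\frac{\Lambda_0^2}{\Sigma_{22}}\cdot\frac14\cdot\frac13
=\frac{\Lambda^2}{\Sigma_{22}}\cdot\frac{1-v}{12}>\frac{\Lambda^2}{\Sigma_{22}}\cdot\frac56v .
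\]
The last step uses $v<\frac1{11}$.
\end{enumerate}
This proves \eqref{eq:Rv}. The same computations show that $R>0$ whenever $v=0$ and $s>0$, which gives the last sentence of the lemma.

It remains to average. In principal axes one computes $\av{1/\Sigma_{22}}=1/\Lambda$, and \eqref{eq:g} gives $\av{\int\ell^3\,dy}=3/\pi$. Hence
\[
\av{\frac{\Lambda^2v}{\Sigma_{22}}}=\av{\frac{\Lambda^2}{\Sigma_{22}}-\frac1{12}\int\ell^3\,dy}=\Lambda-\frac1{4\pi}=\frac\eps{4\pi}.
\]
Combine this with \eqref{eq:Rv} and the bound $v\le2\eps$.
\end{proof}

\subsection{The energy term}

For a symmetric region, the energy reduces to an integral over pairs of points. We write $X\wedge Y$ for the determinant of $X$ and $Y$.

\begin{lemma}\label{lem:hex}
If $S=-S$ and $|S|=1$, then $e(S)=1-6\,\E|X\wedge Y|$.
\end{lemma}

The right side is diagonalized by the Fourier series of the cube of the radial function. This leads to the following estimate. Both lemmas are proved in the appendix.

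\begin{lemma}\label{lem:e}
We have $e(D)=1-\frac{16}{3\pi^2}$, and every centrally symmetric convex region satisfies
\[
e(S)\ge e(D)-\frac{4\eps}{\pi^2}\left(1-\frac25\eps\right).
\]
If $\eps=0$, then $S$ is an ellipse.
\end{lemma}

\subsection{Combining the estimates}

A centered disk is its own Steiner symmetral in every direction, so it has $R=0$. Lemma \ref{lem:id} gives $q(D)=\frac18+\frac14e(D)=\frac38-\frac4{3\pi^2}$, which recovers Woolhouse's value of $p(D)$. By Lemmas \ref{lem:id}, \ref{lem:R} and \ref{lem:e},
\[
q(S)-q(D)\ge\frac\eps8\left[\frac56-\frac8{\pi^2}-\left(\frac34-\frac{16}{5\pi^2}\right)\eps\right].
\]
Here $\frac56-\frac8{\pi^2}>0.0227$ and $\frac34-\frac{16}{5\pi^2}<0.426$. By \eqref{eq:BB}, the bracket exceeds
\[
0.0227-0.426\cdot0.0472>0.0025 .
\]
Therefore $p(D)-p(S)=3\,(q(S)-q(D))\ge\eps/1100$.

Suppose that $p(S)=p(D)$. Then $\eps=0$, so $S$ is an ellipse and $e(S)=e(D)$. Lemma \ref{lem:id} forces $\av R=0$, so $\Sigma$ is a multiple of the identity by Lemma \ref{lem:R}. Thus $S$ is a disk. This completes the proof of Theorem \ref{thm:main}. \qed

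\section{The square beats the disk for nearly equilateral triangles}\label{sec:strong}

We now prove Theorem \ref{thm:strong}. Identify $\R^2$ with $\mathbb C$, and write $Y=X+u$ and $Z=X+\zeta u$. The shape $\zeta$ of the triangle has the continuous density
\[
f_S(\zeta)=\frac1{|S|^3}\int_{\mathbb C}|u|^2\,\bigl|S\cap(S-u)\cap(S-\zeta u)\bigr|\,du .
\]
For $\phi>\pi/3$, the shapes with all angles at most $\phi$ form a set of positive area. It does not depend on $S$, and it shrinks to the two points $e^{\pm i\pi/3}$ as $\phi\downarrow\pi/3$. Both $Q$ and $D$ have an axis of symmetry, so each density takes the same value at these two points. The limit in the theorem is therefore $f_Q(e^{i\pi/3})/f_D(e^{i\pi/3})$.

\subsection{The square}

Let $Q$ be the unit square. Consider an equilateral triangle of side $t$ whose widths in the two coordinate directions are $tw_1\ge tw_2$. The translations that place it inside $Q$ have measure $(1-tw_1)_+(1-tw_2)_+$, and
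\[
\int_0^{1/w_1}t^3(1-tw_1)(1-tw_2)\,dt=\frac1{20w_1^4}-\frac{w_2}{30w_1^5}.
\]
For a uniformly random orientation, $(w_1,w_2)$ is distributed as $(\cos\theta,\cos(\frac\pi6-\theta))$ with $\theta$ uniform on $[0,\frac\pi{12}]$. The substitution $z=\tan\theta$ gives
\[
f_Q(e^{i\pi/3})=\frac25\int_0^{2-\sqrt3}(1+z^2)(3-\sqrt3-z)\,dz=\frac{89}{10}-\frac{76\sqrt3}{15}=0.12427\ldots.
\]

\subsection{The disk}

Let $D$ be the unit disk, and consider an equilateral triangle of circumradius $r\le1$, so that its side is $\sqrt3r$. The translations that place it inside $D$ form the intersection of three unit disks whose centers are the vertices of such a triangle. Let $A(r)$ be the area of this intersection.

Its three corners lie at distance $b(r)=\sqrt{1-3r^2/4}-r/2$ from its center, so each of its three arcs has a chord of length $\sqrt3\,b(r)$. As $r$ increases, each arc is translated inward at unit speed, perpendicular to its chord. Hence $A'(r)=-3\sqrt3\,b(r)$, and $A(1)=0$. Integrating by parts,
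\[
\int_0^1r^3A(r)\,dr=\frac{3\sqrt3}4\int_0^1r^4b(r)\,dr
=\frac{3\sqrt3}4\left(\frac{2\pi}{27\sqrt3}-\frac1{12}\right)=\frac\pi{18}-\frac{\sqrt3}{16}.
\]
It follows that
\[
f_D(e^{i\pi/3})=\frac{18}{\pi^2}\int_0^1r^3A(r)\,dr=\frac1\pi-\frac{9\sqrt3}{8\pi^2}=0.12087\ldots,
\]
which proves Theorem \ref{thm:strong}. \qed

\section{What remains of Hall's conjecture}\label{sec:rest}

We have not proved Hall's conjecture for planar regions without a center of symmetry, nor in any dimension $n\ge3$.

In the plane, Lemmas \ref{lem:id} and \ref{lem:steiner} need no symmetry. They show that the full conjecture is equivalent to
\[
\frac\pi2\av V-\pi\av{\int t\,C(t)\,dt}\ge\frac{e(D)-e(S)}4,
\]
and that the left side is non-negative. For the equilateral triangle, the value of $p$ in \cite{Be} shows that the three terms are approximately $0.0262$, $0.0018$ and $0.0149$, so there is room to spare. What is missing is a replacement for Lemmas \ref{lem:cross}--\ref{lem:e} when $m$ is not odd.

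The identity \eqref{eq:ie} applies in every dimension, and its last term still vanishes for the ball. The first term then gives a multiple of $\E|X-Y|^n/|S|$. We do not know how to control the crossing term there.

\begin{thebibliography}{CCG}

\bibitem[Be]{Be} D. Beck, \emph{The probability that a random triangle in a cube is obtuse}, arXiv:2501.11611.

\bibitem[BB]{BB} T. Bisztriczky and K. B\"or\"oczky Jr., \emph{About the centroid body and the ellipsoid of inertia}, Mathematika \textbf{48} (2001), 1--13.

\bibitem[CCG]{CCG} S. Campi, A. Colesanti and P. Gronchi, \emph{A note on Sylvester's problem for random polytopes in a convex body}, Rend. Istit. Mat. Univ. Trieste \textbf{31} (1999), 79--94.

\bibitem[DR]{DR} T. D. Drivas and M. Retakh, \emph{How doth the random triangle}, arXiv:2508.18414.

\bibitem[GZ]{GZ} R. J. Gardner and G. Zhang, \emph{Affine inequalities and radial mean bodies}, Amer. J. Math. \textbf{120} (1998), 505--528.

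\bibitem[Ha]{Ha} G. R. Hall, \emph{Acute triangles in the $n$-ball}, J. Appl. Probab. \textbf{19} (1982), 712--715.

\bibitem[Ke]{Ke} D. G. Kendall, \emph{Exact distributions for shapes of random triangles in convex sets}, Adv. in Appl. Probab. \textbf{17} (1985), 308--329.

\bibitem[KL]{KL} D. G. Kendall and H.-L. Le, \emph{Exact shape-densities for random triangles in convex polygons}, Adv. in Appl. Probab. \textbf{18} (1986), supplement, 59--72.

\bibitem[Kh]{Kh} G. Khan, \emph{Hall's conjecture on extremal sets for random triangles}, arXiv:1704.05913.

\bibitem[La]{La} E. Langford, \emph{The probability that a random triangle is obtuse}, Biometrika \textbf{56} (1969), 689--690.

\bibitem[Me]{Me} M. W. Meckes, \emph{On symmetric versions of Sylvester's problem}, arXiv:math/0305411.

\bibitem[Ra]{Ra} A. A. Razborov, \emph{On 3-hypergraphs with forbidden 4-vertex configurations}, SIAM J. Discrete Math. \textbf{24} (2010), 946--963.

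\end{thebibliography}

\appendix

\section{The midpoints of parallel chords (Lemma \ref{lem:omega})}

\begin{lemma*}
If $S=-S$ and $|S|=1$, then $3\Sigma_{11}\le w^2\le6\Sigma_{11}$ and $\Omega\le\frac1{24}+3|\Sigma_{12}|$.
\end{lemma*}

\begin{proof}
The map $(x,y)\mapsto(x/w,wy)$ preserves the area, $\Omega$, $\Sigma_{12}$ and $\Sigma_{11}/w^2$. We may therefore assume that $w=1$. Unless stated otherwise, integrals in $x$ are over $[0,1]$.

\emph{Step 1: comparison of weights.} Since $h$ is even and concave, $h(x)$ is nonincreasing and $h(x)/(1-x)$ is nondecreasing on $[0,1)$. Let $\psi$ be nondecreasing and let $\varpi\ge0$. Chebyshev's integral inequality gives
\begin{equation}\label{eq:cheb}
\frac{\int\psi\varpi\,(1-x)\,dx}{\int\varpi\,(1-x)\,dx}\le\frac{\int\psi\varpi h\,dx}{\int\varpi h\,dx}\le\frac{\int\psi\varpi\,dx}{\int\varpi\,dx}.
\end{equation}
The choice $\psi=x^2$, $\varpi=1$ gives $\frac16\le\Sigma_{11}\le\frac13$, which is the first claim.

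\emph{Step 2: removing the linear part.} Write $m(x)=m_0(x)+x\Sigma_{12}/\Sigma_{11}$, so that $\int xm_0h\,dx=0$. The linear part contributes at most $|\Sigma_{12}|/(2\Sigma_{11})\le3|\Sigma_{12}|$ to $\Omega$. It remains to show that $|\int_a^bm_0|\le\frac1{24}$ for $0\le a\le b\le1$.

\emph{Step 3: decomposition into hinges.} On $(0,1)$ consider the measures $\mu=-h''$ and $\nu=m_0''$. The functions $\frac h2\pm m_0$ are concave, so $|\nu|\le\mu/2$. Since $-h'(x)\ge\mu((0,x))$ for almost every $x$,
\[
1=2\int h\,dx\ge-2\int xh'(x)\,dx\ge\int(1-z^2)\,\mu(dz).
\]
As $m_0(0)=0$, the function $m_0$ differs from $\int(x-z)_+\,\nu(dz)$ by a multiple of $x$. That multiple is determined by $\int xm_0h\,dx=0$. Thus
\[
m_0(x)=\int\bigl((x-z)_+-\gamma_zx\bigr)\,\nu(dz),\qquad
\gamma_z=\frac{\int(x-z)_+\,x\,h\,dx}{\int x^2h\,dx}.
\]
Note that $0<\gamma_z<1-z$. The function $(x-z)_+-\gamma_zx$ is negative on $(0,z/(1-\gamma_z))$ and positive on the rest of $(0,1]$. Its negative and positive parts have areas
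\[
A_-(z)=\frac{\gamma_zz^2}{2(1-\gamma_z)},\qquad A_+(z)=\frac{(1-z-\gamma_z)^2}{2(1-\gamma_z)}.
\]
Consequently
\[
\left|\int_a^bm_0\right|\le\frac12\int\max(A_-,A_+)\,d\mu\le\sup_{0<z<1}\frac{\max(A_-(z),A_+(z))}{2(1-z^2)}.
\]

\emph{Step 4: two polynomial inequalities.} Apply \eqref{eq:cheb} with $\psi=(x-z)_+/x$ and $\varpi=x^2$ to get
\[
(1-z)^3(1+z)\le\gamma_z\le\tfrac12(1-z)^2(2+z).
\]
On $(0,1-z)$, $A_-$ increases with $\gamma_z$ and $A_+$ decreases. Writing $u=z(1-z)\le\frac14$, we obtain
\[
\frac{A_-}{2(1-z^2)}\le\frac{u\,(2+z)}{4(3-z^2)(1+z)},\qquad
\frac{A_+}{2(1-z^2)}\le\frac{u\,(1+u)^2}{4(2+2u-z^2u)}.
\]
The first bound is at most $\frac1{24}$ if $3-9z+5z^2+5z^3\ge0$. Since $z^3\ge z^2-z/4$, this polynomial is at least $10z^2-\frac{41}4z+3$, which has negative discriminant.

The second bound is at most $\frac1{24}$ if $6u(1+u)^2-2u+z^2u\le2$. We have $6u(1+u)^2-2u\le\frac{59}8u\le\frac{59}{32}$ and $z^2u=z^3(1-z)\le\frac{27}{256}$. These add up to $\frac{499}{256}<2$.
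\end{proof}

\section{The energy of a symmetric region (Lemma \ref{lem:hex})}

\begin{lemma*}
If $S=-S$ and $|S|=1$, then $e(S)=1-6\,\E|X\wedge Y|$.
\end{lemma*}

\begin{proof}
Since $S=-S$, the energy is the measure of the set of quadruples $(x_1,\dots,x_4)\in S^4$ with sum zero. The measure here is $dx_1\,dx_2\,dx_3$, which is invariant under permutations of the four points. Put
\[
a=(x_2\wedge x_3,\ x_3\wedge x_1,\ x_1\wedge x_2,\ 0).
\]
Discarding a null set, we may assume that the entries of $a$ are distinct and that no two of them have the same sum as the other two. The linear relations $\sum b_ix_i=0$ then form the plane spanned by $a$ and $(1,1,1,1)$.

Call the index $i$ \emph{inner} if $x_i\in\conv\{\pm x_j:j\ne i\}$. This means that some non-zero relation satisfies $|b_i|\ge\sum_{j\ne i}|b_j|$. Equivalently, there is a real $\tau$ with
\[
|a_i-\tau|-\sum_{j\ne i}|a_j-\tau|\ge0 .
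\]
List the entries of $a$ as $a_{(1)}<a_{(2)}<a_{(3)}<a_{(4)}$. The two middle indices are never inner. For the index of $a_{(1)}$, the left side is piecewise linear in $\tau$ and is largest at $\tau=a_{(3)}$, where it equals
\[
(a_{(2)}-a_{(1)})-(a_{(4)}-a_{(3)}).
\]
For the index of $a_{(4)}$, the maximum is the negative of this number. So exactly one index is inner.

If $x_1,x_2,x_3\in S$ and the index $4$ is inner, then $x_4\in S$ automatically, by convexity. Taking $(x_1,x_2,x_3)=(X,Y,Z)$, we conclude that
\[
e(S)=4\,\P(4\text{ is inner}).
\]
Because $a_4=0$, the index $4$ is inner exactly when $a_1,a_2,a_3$ have the same sign and $|a_1|,|a_2|,|a_3|$ satisfy the triangle inequalities. The eight sign changes $(\pm X,\pm Y,\pm Z)$ preserve the distribution and the numbers $|a_i|$, and exactly two of them make the signs of $a_1,a_2,a_3$ agree. Hence $e(S)$ is the probability that the triangle inequalities hold.

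Finally, $|a_3|\ge|a_1|+|a_2|$ means that $Z$ lies in the parallelogram $\conv\{\pm X,\pm Y\}\subset S$, whose area is $2|X\wedge Y|$. The three ways in which the triangle inequalities can fail are disjoint and equally likely, and the formula follows.
\end{proof}

\section{The lower bound for the energy (Lemma \ref{lem:e})}

\begin{lemma*}
We have $e(D)=1-\frac{16}{3\pi^2}$. If $S=-S$, then $e(S)\ge e(D)-\frac{4\eps}{\pi^2}(1-\frac25\eps)$, and $\eps=0$ only for ellipses.
\end{lemma*}

\begin{proof}
Both $e$ and $\eps$ are affine invariants. We may therefore assume that $|S|=\pi$ and that $\Sigma$ is a multiple of the identity, so that $\Sigma_{11}=(1+\eps)/4$. Let $\rho(\theta)$ be the radial function of $S$, and put $\delta=\rho^2-1$. Computing the area and the moment of inertia in polar coordinates gives
\[
\av\delta=0,\qquad\av{\delta^2}=\eps .
\]
In particular $\eps\ge0$, with equality only if $S$ is a disk in this position. The bounds $3\Sigma_{11}\le w^2\le6\Sigma_{11}$ of Lemma \ref{lem:omega} are invariant under scaling and hold in every direction. Together with \eqref{eq:BB}, they give
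\begin{equation}\label{eq:rho}
\frac34\le\rho^2\le\frac\pi2<1.26^2 .
\end{equation}

\emph{Step 1: Fourier expansion.} Let $f_k$ be the Fourier coefficients of $\rho^3$. They vanish for odd $k$. We use Lemma \ref{lem:hex}, rescaled to area $\pi$, and the expansion $|\sin\theta|=\frac2\pi\sum_{k\text{ even}}\frac{e^{ik\theta}}{1-k^2}$. This gives
\begin{align*}
e(S)&=1-\frac6{9\pi^3}\int_0^{2\pi}\!\!\int_0^{2\pi}\rho(\theta)^3\rho(\theta')^3\,|\sin(\theta-\theta')|\,d\theta\,d\theta'\\
&=1-\frac{16}{3\pi^2}\bigl(f_0^2-G\bigr),
\qquad\text{where}\quad G=\sum_{k\ne0\text{ even}}\frac{|f_k|^2}{k^2-1}.
\end{align*}
For the disk, $f_0=1$ and $G=0$. It remains to prove that
\begin{equation}\label{eq:goal}
f_0^2-G\le1+\frac34\eps-\frac3{10}\eps^2 .
\end{equation}

\emph{Step 2: the zeroth coefficient.} We have the polynomial identities
\[
\rho^3-1-\frac32\delta=\frac{2\rho+1}{2(\rho+1)^2}\,\delta^2=\frac38\delta^2-\frac18(\rho-1)^3(3\rho+1).
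\]
By \eqref{eq:rho}, the fraction in the middle is at most $\frac25$. Averaging gives $0\le f_0-1\le\frac25\eps$. Since $f_0^2=1+2(f_0-1)+(f_0-1)^2$,
\begin{equation}\label{eq:f0}
f_0^2\le1+\frac34\eps+\frac4{25}\eps^2-\frac14\av{(\rho-1)^3(3\rho+1)}.
\end{equation}

\emph{Step 3: the other coefficients.} The last term of \eqref{eq:f0} has the wrong sign where $\rho<1$. Convexity lets $G$ compensate for this. For every Lipschitz function $\varphi$ on the circle, Parseval's identity and the inequality $2ab\le a^2+b^2$ give
\[
G\ge\sum_{k\ne0}\frac{|f_k|^2}{k^2}\ge2\av{(f_0-\rho^3)\varphi}-\av{\varphi'^2}.
\]
Let $u=1/\rho$ and take $\varphi=(u-1)_+^2$. The convexity of $S$ says that $u''+u$ is a non-negative measure. Integrating by parts, and using $u^4\le\frac{16}9$ from \eqref{eq:rho},
\[
\av{\varphi'^2}=-\frac43\av{(u-1)_+^3u''}\le\frac43\av{(u-1)_+^3u}=\frac43\av{(1-\rho)_+^3u^4}\le3\av{(1-\rho)_+^3}.
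\]
On the other hand $f_0\ge1$, so
\[
2(f_0-\rho^3)\varphi\ge2(1-\rho)_+^3(1+u+u^2)\ge6(1-\rho)_+^3 .
\]
Therefore $G\ge3\av{(1-\rho)_+^3}$.

\emph{Step 4: conclusion.} We claim that
\[
\frac14(\rho-1)^3(3\rho+1)+3(1-\rho)_+^3\ge\frac{|\delta|^3}{10}.
\]
If $\rho\le1$, the left side is at least $2(1-\rho)^3\ge|\delta|^3/4$. If $1\le\rho\le1.26$, it equals $\frac{3\rho+1}{4(\rho+1)^3}\,\delta^3$. This fraction decreases with $\rho$ and exceeds $\frac1{10}$ at $\rho=1.26$. This proves the claim.

By Jensen's inequality, $\av{|\delta|^3}\ge\eps^{3/2}$. By \eqref{eq:BB}, $\sqrt\eps<0.2173$, so $\eps^{3/2}/10\ge0.46\,\eps^2$. Combining this with \eqref{eq:f0} and Step 3,
\[
f_0^2-G\le1+\frac34\eps+0.16\,\eps^2-0.46\,\eps^2,
\]
which is \eqref{eq:goal}.
\end{proof}

\end{document}
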